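\documentclass[1p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\newcommand{\ccf}{\chi_{\rm ccf}}
\newcommand{\ocf}{\chi_{\rm ocf}}

\begin{document}

\title{Tight Bounds for the Conflict-Free Chromatic Number of String Graphs and Region Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed conflict-free chromatic number of a graph is the least number of colours in a vertex colouring under which every closed neighbourhood contains some colour exactly once. For graphs of maximum degree $\Delta$ its largest value has order $\log^2\Delta$, and it is a recurring question which classes of graphs need only $O(\log\Delta)$ colours.

We answer this question for the intersection graphs of connected subgraphs of host graphs taken from an arbitrary minor-closed class $\mathcal H$. Exactly three behaviours occur. The largest value is $O(1)$ if $\mathcal H$ omits a tree, $\Theta(\log\Delta)$ if $\mathcal H$ contains all trees but not all graphs, and $\Theta(\log^2\Delta)$ otherwise.

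In particular, $O(\log\Delta)$ colours suffice for every string graph, that is, for every intersection graph of curves in the plane, and this is tight already for chordal graphs. Previously, a bound logarithmic in the order $n$ was known for pseudo-discs. For open neighbourhoods we improve the bound $O(\chi^2\log n)$ for string graphs to $O(\chi\log n)$.

The upper bounds rest on a separator theorem in which the separator is the neighbourhood of a bounded number of shortest paths and vertices. We prove it by a parity argument on a surface. The lower bound comes from a random construction.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and logarithms are to base $2$. A vertex colouring of a graph $G$, not necessarily proper, is \emph{closed conflict-free} if the closed neighbourhood of each vertex contains some colour exactly once. It is \emph{open conflict-free} if the same is true of each non-empty open neighbourhood. The least numbers of colours in such colourings are denoted by $\ccf(G)$ and $\ocf(G)$. We write $n$, $\Delta$ and $\chi$ for the order, the maximum degree and the chromatic number of $G$.

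Conflict-free colourings were introduced by Even, Lotker, Ron and Smorodinsky~\cite{Even} as a model of frequency assignment to transmitters in the plane; see~\cite{Survey} for a survey. Their study for neighbourhoods in graphs was developed by Pach and Tardos~\cite{PT}. Bhyravarapu, Kalyanasundaram and Mathew~\cite{BKM} proved that
\begin{equation}\label{general}
\ccf(G)=O(\log^2\Delta),
\end{equation}
and a construction of Glebov, Szab\'o and Tardos~\cite{GST} shows that this order is attained.

Some classes save a logarithmic factor. D\k{e}bski and Przyby{\l}o~\cite{DP} showed that line graphs need only $O(\log\Delta)$ colours, and Kamyczura and Przyby{\l}o~\cite{KP} recently sharpened this to the asymptotically optimal $(1+o(1))\log\Delta$. For $K_{1,r}$-free graphs the bound $O(r\log\Delta)$ was obtained in~\cite{BGKM}; see also~\cite{GM}. Kamyczura and Przyby{\l}o close their paper by asking for which more general classes the parameters stay near $\log\Delta$ rather than $\log^2\Delta$.

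The classes closest to the original motivation are geometric intersection graphs. These contain arbitrarily large induced stars once the objects may differ in size or shape. Keller and Smorodinsky~\cite{KS} proved that $O(\log n)$ colours suffice for intersection graphs of pseudo-discs, and Fekete and Keldenich~\cite{FK} showed that discs may need $\Omega(\log n/\log\log n)$ colours. It was suggested in~\cite{DP} that bounds of order $\log n$ for geometric graphs might be improved to $\log\Delta$. The widest natural planar class is that of \emph{string graphs}, the intersection graphs of curves in the plane. For these, Keller, Rok and Smorodinsky~\cite{KRS} proved that
\begin{equation}\label{krs}
\ocf(G)=O(\chi^2\log n).
\end{equation}
For closed neighbourhoods we know of no earlier bound for all string graphs, in terms of $\Delta$ or $n$, that improves on~(\ref{general}).

We work in a broader setting, due to Lee~\cite{Lee}. A graph $G$ is a \emph{region intersection graph} over a \emph{host} graph $H$ if there are non-empty connected sets $R_v\subseteq V(H)$, $v\in V(G)$, such that distinct vertices $u,v$ are adjacent exactly when $R_u\cap R_v\ne\emptyset$. Paths as hosts give the interval graphs, trees give the chordal graphs, and planar hosts give the string graphs. Every graph is a region intersection graph over its own $1$-subdivision. We prove that
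\begin{equation}\label{closedbound}
\ccf(G)=O(\log\Delta)
\end{equation}
whenever the host excludes a fixed minor. This covers string graphs in the plane and on every fixed surface, with no assumption on the shapes of the objects or on how they cross. We also show that chordal graphs may need $\Omega(\log\Delta)$ colours. Together with a short argument for hosts of bounded pathwidth, this determines the order of the largest value of $\ccf$ for every minor-closed class of hosts.

For open neighbourhoods there is no analogue of~(\ref{closedbound}). Take $K_m$ and, for each pair of its vertices, add a new vertex adjacent to just this pair. The resulting chordal graph needs $m$ colours. We show, however, that
\begin{equation}\label{openbound}
\ocf(G)=O(\chi\log n)
\end{equation}
whenever the host excludes a fixed minor, which improves and extends~(\ref{krs}).

Our main tool descends from the fundamental-cycle separators of Lipton and Tarjan~\cite{LT} and the path separators of Abraham and Gavoille~\cite{AG} for graphs with an excluded minor. Separators made of neighbourhoods of shortest paths were found for unit disc graphs by Harb, Huang and Zheng~\cite{HHZ}. Such neighbourhoods also appear in the game of cops and robber on string graphs~\cite{Cops}.

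Section~\ref{prelim} contains the precise statements and the results we quote. In Section~\ref{simple} we show how to colour along shortest paths and settle hosts of bounded pathwidth. The separator theorem and the bounds~(\ref{closedbound}) and~(\ref{openbound}) are proved in Section~\ref{mainproof}. The lower bound and some open questions are in Section~\ref{lower}.

\section{Preliminaries and main result}\label{prelim}

For a vertex set or a subgraph $S$ of $G$, let $N_G[S]$ be the set of vertices which lie in $S$ or have a neighbour in $S$. We omit the subscript when the graph is clear. If $G$ is a region intersection graph and $C\subseteq V(G)$, we put $R(C)=\bigcup_{v\in C}R_v$. This set is connected in the host whenever $C$ is connected in $G$. Induced subgraphs of $G$ are region intersection graphs over the same host.

For a class of graphs $\mathcal H$, let $f_{\mathcal H}(\Delta)$ be the largest value of $\ccf(G)$ over the region intersection graphs $G$ with a host in $\mathcal H$ and maximum degree at most $\Delta$.

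\begin{theorem}\label{trichotomy}
Let $\mathcal H$ be a minor-closed class of graphs. As $\Delta\to\infty$,
\[
f_{\mathcal H}(\Delta)=\begin{cases}
O(1)&\text{if $\mathcal H$ omits some tree,}\\
\Theta(\log\Delta)&\text{if $\mathcal H$ contains all trees, but not all graphs,}\\
\Theta(\log^2\Delta)&\text{if $\mathcal H$ contains all graphs.}
\end{cases}
\]
\end{theorem}

The third case is the known result~\cite{BKM,GST}. Most of the work lies in the upper bound of the second case. Let $\mathcal R_t$ be the class of region intersection graphs over $K_t$-minor-free hosts.

\begin{theorem}\label{upper}
For every $t$ there is a constant $C_t$ such that every $n$-vertex graph $G\in\mathcal R_t$ with maximum degree $\Delta\ge2$ satisfies
\[
\ccf(G)\le C_t\log\Delta\qquad\text{and}\qquad\ocf(G)\le C_t\,\chi(G)\log n.
\]
Moreover, every $n$-vertex string graph satisfies $\ccf(G)\le9\log n+2$.
\end{theorem}

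As in~\cite{KP}, we treat both kinds of neighbourhoods at once. Under a partial colouring, a vertex $v$ is \emph{satisfied} if it has a coloured neighbour whose colour occurs exactly once in $N[v]$.

Fix a set $X\subseteq V(G)$. A connected set of vertices is \emph{heavy} if it contains more than half of $X$. Any two heavy sets intersect. A set $S\subseteq V(G)$ is \emph{balanced} for $X$ if $G-S$ has no heavy component.

We need three standard results on tree-decompositions; see~\cite{Diestel} for background. An \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} of a bag is obtained from the subgraph it induces by turning the adhesion sets at this bag into cliques.

A graph $F$ is \emph{$k$-almost-embeddable} if there is a set $A$ of at most $k$ vertices such that $F-A=F_0\cup F_1\cup\dots\cup F_{k'}$, where $k'\le k$ and the following hold.
\begin{description}
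\item[(i)] $F_0$ is drawn without crossings on a closed connected surface $\Sigma$ of Euler genus at most $k$.
\item[(ii)] The graphs $F_1,\dots,F_{k'}$, called \emph{vortices}, are pairwise disjoint. There are pairwise disjoint closed discs $\Omega_1,\dots,\Omega_{k'}$ in $\Sigma$ such that $\Omega_j$ meets the drawing exactly in $V(F_0)\cap V(F_j)$. These vertices lie on the boundary of $\Omega_j$, in the order $x^j_1,\dots,x^j_{m_j}$.
\item[(iii)] Each vortex $F_j$ has a path-decomposition $(W^j_1,\dots,W^j_{m_j})$ with $x^j_i\in W^j_i$ and $|W^j_i|\le k$ for all $i$.
\end{description}

\begin{lemma}[Robertson and Seymour~\cite{RS16}]\label{structure}
For every $t$ there is $k\ge1$ such that every $K_t$-minor-free graph has a tree-decomposition whose adhesion sets have at most $k$ vertices and whose torsos are $k$-almost-embeddable.
\end{lemma}

\begin{lemma}[Robertson and Seymour~\cite{RS2}]\label{treewidth}
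If every $X\subseteq V(G)$ has a balanced set of size at most $s$, where $s\ge1$, then $G$ has treewidth $O(s)$.
\end{lemma}

\begin{lemma}[Alon, Ding, Oporowski and Vertigan~\cite{ADOV}]\label{clusters}
A graph of treewidth at most $w$ and maximum degree at most $\Delta$, where $w,\Delta\ge1$, can be partitioned into two induced subgraphs whose components have $O(w\Delta)$ vertices.
\end{lemma}

\section{Colourings along shortest paths}\label{simple}

A \emph{root path} of a breadth-first search (BFS) tree is the path in this tree from some vertex to the root.

\begin{observation}\label{paths}
Let $T$ be the union of $r$ root paths of a BFS tree of a connected graph $G$. Then $V(T)$ can be coloured with $3r$ colours so that no closed neighbourhood in $G$ contains a colour twice.
\end{observation}

\begin{pf}
Number the paths. Colour a vertex of $T$ with the pair formed by the number of the first path containing it and its depth modulo $3$. Two vertices of the same colour lie on one root path, so their depths differ by at least $3$. Hence their distance in $G$ is at least $3$.
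\qed
\end{pf}

\begin{observation}\label{pathwidth}
If $G$ is a region intersection graph over a host with a path-decomposition whose bags have at most $p$ vertices, then $\ccf(G)\le3p+1$.
\end{observation}

\begin{pf}
Suppose that each bag contains at most $p$ vertices of $R(V(G))$. We show by induction on $p$ that some partial colouring with $3p$ colours gives every closed neighbourhood a colour occurring exactly once. For $p=0$ the graph is empty. Components may share their colours, so let $G$ be connected.

Consider the first and the last bag meeting $R(V(G))$. Choose vertices $u$ and $v$ whose regions meet these two bags, and let $P$ be a shortest path from $u$ to $v$. By Observation~\ref{paths}, three colours on $P$ serve all vertices of $N[P]$. The connected set $R(V(P))$ meets every bag from the first to the last of the two, and it is disjoint from the regions of $G-N[P]$. The induction hypothesis therefore applies to $G-N[P]$, with $3(p-1)$ new colours.

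Finally, give all uncoloured vertices one further colour.
\qed
\end{pf}

A minor-closed class which omits a tree has bounded pathwidth~\cite{RS1}. Thus Observation~\ref{pathwidth} proves the first case of Theorem~\ref{trichotomy}.

\section{Proof of Theorem~\ref{upper}}\label{mainproof}

\subsection{Overview of the approach}

By Observation~\ref{paths}, a bounded number of colours takes care of the whole neighbourhood of a few shortest paths, however long they are. If deleting such a neighbourhood halves the graph, then recursion gives a bound of order $\log n$.

In a planar graph such paths are found among the fundamental cycles of a BFS tree, using the fact that they do not cross. In a string graph the curves representing different root paths may cross many times, and so may those representing a single path. We avoid this difficulty by working with cycles modulo $2$, for which crossings do not matter.

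The result is the following lemma. It allows several roots and arbitrary paths, because we shall apply it a second time to pass from $\log n$ to $\log\Delta$.

\begin{lemma}\label{separator}
For every $t$ there is $K\ge1$ with the following property. Let $G\in\mathcal R_t$ and $X\subseteq V(G)$. Then there is a union $Z$ of at most $K$ cliques such that either $Z$ is balanced for $X$, or the heavy component $G'$ of $G-Z$ satisfies the following.

Let $Y\subseteq V(G')$, and for each $v\in V(G')$ let $P_v$ be a path in $G'$ from $v$ to $Y$. Then there are a set $I$ of at most $K|Y|$ vertices of $G'$ and a union $Z'$ of at most $K|Y|$ cliques such that
\[
Z\cup Z'\cup\bigcup_{v\in I}N_{G'}[P_v]
\]
is balanced for $X$. If the host is planar and $|Y|=1$, one may take $Z=Z'=\emptyset$ and $|I|\le3$.
\end{lemma}

The next three subsections prove this lemma. Throughout them, $H$ is the host of $G$ and $k$ is given by Lemma~\ref{structure}.

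\subsection{Initial decomposition}

Take a tree-decomposition of $H$ as in Lemma~\ref{structure}. For $A\subseteq V(H)$, let
\[
Z(A)=\{v\in V(G):R_v\cap A\ne\emptyset\}.
\]
This is a union of $|A|$ cliques. If $Z(A)$ is balanced for some adhesion set $A$, we are done.

Otherwise, consider an edge of the decomposition tree, with adhesion set $A$, and the heavy component $C$ of $G-Z(A)$. The set $R(C)$ is connected and avoids $A$, so it lies on one side of the corresponding separation of $H$. Direct the edge towards this side. At some node all incident edges point inwards. Let $B$ be its bag and $F$ its torso. From now on $A$, $F_j$, $\Omega_j$ and $\Sigma$ refer to the almost-embedding of $F$.

Put $Z=Z(A)$. We may assume that $G-Z$ has a heavy component $G'$. For a connected set $C\subseteq V(G')$, or a connected subgraph with this vertex set, write
\[
\overline C=R(C)\cap B.
\]
These sets have two properties.
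\begin{description}
\item[$(1^\circ)$] $\overline C$ is empty or connected in $F-A$.
\item[$(2^\circ)$] If $C$ is heavy, then $\overline C\ne\emptyset$.
\end{description}
For $(1^\circ)$, note that $R(C)$ avoids $A$, and that each excursion of a path outside $B$ starts and ends in one adhesion set, which is a clique of $F$. For $(2^\circ)$, suppose that $R(C)$ avoids $B$. Then it lies strictly beyond some adhesion set $A'$ at $B$. Being heavy, $C$ is contained in the heavy component of $G-Z(A')$. This contradicts the direction of the corresponding edge.

Let $F^*$ be the subgraph of $F$ induced by $\overline{G'}$. It is non-empty by $(2^\circ)$.

Now let $Y$ and the paths $P_v$ be given. For each $y\in Y$ choose a vertex of $R_y$. If it belongs to $B$, call it a \emph{root}. Otherwise it lies beyond some adhesion set at $B$, and we call all vertices of this adhesion set roots. Let $Y^*$ be the set of roots in $F^*$. Then $|Y^*|\le k|Y|$, and:
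\begin{description}
\item[$(3^\circ)$] if $R_v$ meets $B$, then $\overline{P_v}$ contains a vertex of $Y^*$.
\end{description}

\subsection{Routes on the surface}

Choose a triangulation $\mathcal T$ of $\Sigma$ in which the vertices of $F_0$ are vertices, the edges of $F_0$ are paths, and each disc $\Omega_j$ is a wheel with a hub $h_j$. To obtain it, triangulate the complement of the interiors of the discs, and then join a new vertex inside each disc to all vertices on its rim.

Traverse the rim of $\Omega_j$, starting at $x^j_1$. For a rim vertex $r$, put $W(r)=W^j_i$, where $x^j_i$ is the last of the vertices $x^j_1,\dots,x^j_{m_j}$ met up to and including $r$. For each $u\in V(F_j)$, the rim vertices $r$ with $u\in W(r)$ form a non-empty interval. If $u\in V(F_0)$, then this interval contains $u$.

Define $\pi(u)=u$ for $u\in V(F_0)$, and $\pi(u)=h_j$ for $u\in V(F_j)\setminus V(F_0)$. A path in $F-A$ from $u$ to $u'$ has as its \emph{image} a walk in $\mathcal T$ from $\pi(u)$ to $\pi(u')$. In this walk an edge of $F_0$ is followed as drawn, and an edge of $F_j$ is replaced by at most two spokes of $\Omega_j$.

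To each $u\in V(F-A)$ we also assign a triangle $\tau(u)$ of $\mathcal T$. If $u\in V(F_0)$, it is any triangle incident with $u$. Otherwise it is any triangle containing a spoke $h_jr$ with $u\in W(r)$.

For each vertex $p$ of $\mathcal T$ we now construct a path $\gamma_p$ in $\mathcal T$ from $p$ to $\pi(Y^*)$.
\begin{enumerate}
\item Walk from $p$ until first meeting $\pi(V(F^*))$ or the drawing of $F^*\cap F_0$. If this happens inside a drawn edge, continue along that edge to one of its ends. We arrive at $\pi(u)$ for some $u\in V(F^*)$.
\item Choose $v(p)\in V(G')$ with $u\in R_{v(p)}$. By $(1^\circ)$ and $(3^\circ)$, the set $\overline{P_{v(p)}}$ contains a path from $u$ to $Y^*$. Append the image of this path.
\item Shorten the resulting walk to a path $\gamma_p$.
\end{enumerate}
By construction:
\begin{description}
\item[$(4^\circ)$] every point of $\gamma_p$ on the drawing of $F^*\cap F_0$ is a vertex of $\overline{P_{v(p)}}$, or lies inside an edge with an end in $\overline{P_{v(p)}}$.
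\end{description}

As in~\cite{AG}, we cut each vortex where the route enters and leaves it. Say that $p$ \emph{marks} a rim vertex $r$ if $r=p$ or if the spoke at $r$ lies on $\gamma_p$. A path passes through each hub at most once, so $p$ marks at most $2k+1$ vertices. Let $A_p$ be the union of the sets $W(r)$ over these vertices. Then $|A_p|\le3k^2$.

For a set $M$ of vertices of $\mathcal T$, put
\[
S_M=Z\cup\bigcup_{p\in M}\bigl(N_{G'}[P_{v(p)}]\cup Z(A_p)\bigr).
\]
Let $\Gamma_M$ be the subgraph of $\mathcal T$ formed by the paths $\gamma_p$, $p\in M$, and by all edges with both ends in $M$. For a set $D$ of triangles, its \emph{boundary} $\partial D$ is the set of edges which lie in exactly one triangle of $D$.

\begin{observation}\label{oneside}
Let $C\subseteq V(G')\setminus S_M$ be connected.
\begin{description}
\item[(a)] For no $u\in\overline C$ do all three vertices of $\tau(u)$ belong to $M$.
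\item[(b)] If $\partial D\subseteq E(\Gamma_M)$, then $D$ contains all or none of the triangles $\tau(u)$, $u\in\overline C$.
\end{description}
\end{observation}

\begin{pf}
For each $p\in M$, the set $\overline C$ is disjoint from $\overline{P_{v(p)}}$ and from $A_p$. This has two consequences.

First, by $(4^\circ)$, the drawing of $F[\overline C]\cap F_0$ contains no vertex of $\Gamma_M$. Second, if $u\in\overline C$ and $u\in W(r)$, then no vertex of $M$ marks $r$. In that case $r\notin M$, and the spoke at $r$ is not in $\Gamma_M$. These two facts give (a).

For (b), say that two triangles \emph{agree} if both or neither belong to $D$. Two triangles sharing an edge outside $\Gamma_M$ agree. Hence all triangles around a vertex of the drawing of $F[\overline C]\cap F_0$ agree. It follows that $\tau(u)$ and $\tau(u')$ agree whenever $u,u'\in\overline C$ are adjacent in $F_0$.

Next let $u\in\overline C\cap V(F_j)$, where $j\ge1$. The spokes at the vertices $r$ with $u\in W(r)$ are consecutive and lie outside $\Gamma_M$. So all triangles containing one of these spokes agree. They also agree with $\tau(u)$: either $\tau(u)$ is one of them, or $u\in V(F_0)$ and one of them is incident with $u$. Two vertices adjacent in $F_j$ lie in a common set $W(r)$. Thus $\tau(u)$ and $\tau(u')$ agree whenever $u,u'\in\overline C$ are adjacent in $F_j$. Now (b) follows from $(1^\circ)$.
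\qed
\end{pf}

\subsection{The parity argument}

We regard sets of edges and sets of triangles of $\mathcal T$ as vectors over $\mathbb F_2$. We use two basic facts about a closed connected surface. The only sets of triangles with empty boundary are the empty set and the set of all triangles. The cycle space modulo boundaries has dimension equal to the Euler genus.

For an edge $e=pq$ of $\mathcal T$, let
\[
z_e=\gamma_p+e+\gamma_q.
\]
All vertices of odd degree in $z_e$ belong to $\pi(Y^*)$. Modulo boundaries, the vectors $z_e$ therefore span a space of dimension $d\le k+|Y^*|-1$. Choose edges $e_1,\dots,e_d$ such that $z_{e_1},\dots,z_{e_d}$ represent a basis of this space, and let $M_0$ be the set of their ends.

For each edge $e$ there is a unique linear combination $c_e$ of $z_{e_1},\dots,z_{e_d}$ such that
\[
z_e+c_e=\partial D_e
\]
for some set of triangles $D_e$. The set $D_e$ is determined up to complementation.

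For an edge or a triangle $\sigma$, let $M_\sigma=M_0\cup V(\sigma)$. We claim that
\begin{equation}\label{claim}
S_{M_\sigma}\text{ is balanced for some triangle }\sigma.
\end{equation}

Suppose not. Then $G-S_{M_\sigma}$ has a heavy component $C_\sigma\subseteq V(G')$ for every triangle $\sigma$. Consequently $G-S_{M_e}$ has a heavy component $C_e$ for every edge $e$, and $C_\sigma\subseteq C_e$ if $e$ is an edge of $\sigma$.

We have $\partial D_e\subseteq E(\Gamma_{M_e})$. By Observation~\ref{oneside}(b), after replacing $D_e$ by its complement if necessary,
\begin{equation}\label{outside}
\tau(u)\notin D_e\qquad\text{for all }u\in\overline{C_e}.
\end{equation}

Let $\sigma$ be a triangle with edges $e,e',e''$. Each of the three paths $\gamma_p$, $p\in V(\sigma)$, occurs twice in $z_e+z_{e'}+z_{e''}$, so this sum equals $\partial\{\sigma\}$. By the choice of the basis, $c_e+c_{e'}+c_{e''}=0$. Hence
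\[
E_\sigma=\{\sigma\}+D_e+D_{e'}+D_{e''}
\]
has empty boundary, and so it is empty or consists of all triangles.

Take $u\in\overline{C_\sigma}$, which exists by $(2^\circ)$. By Observation~\ref{oneside}(a), $\tau(u)\ne\sigma$. By~(\ref{outside}), $\tau(u)$ belongs to none of $D_e,D_{e'},D_{e''}$. Thus $\tau(u)\notin E_\sigma$. We conclude that $E_\sigma$ is empty for every $\sigma$.

On the other hand, every edge lies in exactly two triangles. So all the sets $D_e$ cancel in $\sum_\sigma E_\sigma$, and this sum is the set of all triangles. This contradiction proves~(\ref{claim}).

For the triangle in~(\ref{claim}) we have $|M_\sigma|\le2d+3\le7k|Y|$. Take $I=\{v(p):p\in M_\sigma\}$ and $Z'=\bigcup_{p\in M_\sigma}Z(A_p)$. This proves Lemma~\ref{separator} with $K=21k^3$.

If $H$ is planar, we use a single bag drawn on the sphere, with $A=\emptyset$ and no vortices. For $|Y|=1$ there is one root and $d=0$. Hence $Z=Z'=\emptyset$ and $|I|\le3$.
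\qed

\subsection{Bounds in terms of the order}

\begin{observation}\label{round}
Let $G\in\mathcal R_t$ be connected, with at least two vertices. Then some set $U\subseteq V(G)$ can be coloured with at most $9K$ colours so that all vertices of $N[U]$ are satisfied and $N[U]$ is balanced for $V(G)$. For a string graph, $9$ colours suffice.\end{observation}

\begin{pf}
Apply Lemma~\ref{separator} with $X=V(G)$. If $Z$ is not balanced, choose a vertex $y$ of $G'$, let $Y=\{y\}$, and let the paths $P_v$ be the root paths of a BFS tree of $G'$ rooted at $y$. Colour $T=\bigcup_{v\in I}P_v$ with at most $3K$ colours, applying Observation~\ref{paths} in $G'$.

Next consider the cliques making up $Z$ and, if they were defined, those making up $Z'$ and the clique $\{y\}$. For each of them select one of its vertices and a neighbour of this vertex. Give each of the at most $4K+2$ selected vertices a colour of its own, replacing its previous colour if it had one. Let $U$ be the set of coloured vertices.

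Every vertex with a selected neighbour is satisfied. This covers the selected vertices and all vertices of the cliques. Every other vertex $v\in N[U]$ lies in $G'$ and has a neighbour in $T$ which was not selected. By Observation~\ref{paths}, the colour of this neighbour occurs only once in $N[v]$. Finally, $N[U]$ contains the balanced set given by Lemma~\ref{separator}.

For a string graph, $G'=G$ and $T$ consists of at most three root paths. We take $U=V(T)$ with $9$ colours. If $T$ is a single vertex, we take an edge containing it instead.
\qed
\end{pf}

Let $G\in\mathcal R_t$ have $n$ vertices. We colour it in rounds. In each round we apply Observation~\ref{round} to every component of the current graph which has at least two vertices, and delete the resulting sets $N[U]$. All components in one round share a palette, and different rounds have disjoint palettes. Thus every deleted vertex is satisfied in $G$ and remains so.

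After $\lfloor\log n\rfloor$ rounds, every remaining component is a single vertex. The remaining vertices form an independent set $J$, and no vertex of $N[J]$ is coloured. Give $J$ one new colour and the other uncoloured vertices a second one. This shows that
\begin{equation}\label{order}
\ccf(G)\le9K\log n+2,
\end{equation}
with $9$ in place of $9K$ for string graphs.

For open neighbourhoods we instead serve the vertices of $J$ from $N[J]\setminus J$. Here we use the standard method of repeatedly removing an independent set of an auxiliary graph~\cite{Even,Survey}, which was applied to string graphs in~\cite{KRS}. Partition $N[J]\setminus J$ into at most $\chi(G)$ independent sets, and let $V'$ be one of them.

For $V''\subseteq V'$, define a graph $\Lambda(V'')$ on $V''$ as follows. For each $v\in J$ with at least two neighbours in $V''$, take a shortest path in $H[R_v]$ joining the regions of two distinct vertices of $V''$, and make these two vertices adjacent. The regions of $V''$ are pairwise disjoint. The chosen paths are pairwise disjoint, and their interiors avoid these regions. Hence $\Lambda(V'')$ is a minor of $H$. Graphs with no $K_t$ minor have bounded average degree~\cite{Mader}, so $\Lambda(V'')$ has an independent set of size at least $c_t|V''|$, where $c_t>0$.

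Start with $V''=V'$. Repeatedly give such an independent set a new colour and remove it from $V''$. This uses $O_t(\log n)$ colours.

Let $v\in J$ have a neighbour in $V'$, and consider the last step in which one of its neighbours is coloured. All its neighbours in the current set $V''$ are coloured in this step. There is only one of them, since otherwise two would be adjacent in $\Lambda(V'')$. So $v$ is satisfied.

We use disjoint palettes for the different sets $V'$, and one more colour for all uncoloured vertices. This gives $\ocf(G)=O_t(\chi(G)\log n)$.

\subsection{From the order to the maximum degree}

We combine a layering with Lemma~\ref{clusters}, an approach familiar from clustered colouring; see e.g.~\cite{DEMWW}. We may assume that $G\in\mathcal R_t$ is connected. Fix a BFS tree of $G$ with root $y_0$ and layers $L_0,L_1,\dots$.

\begin{observation}\label{layer}
Each graph $G[L_\ell]$ has treewidth $O_t(\Delta^3)$.
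\end{observation}

\begin{pf}
Let $X\subseteq L_\ell$, and apply Lemma~\ref{separator} to $X$ in the graph $G[L_0\cup\dots\cup L_\ell]$. A clique has at most $\Delta+1$ vertices, so $|Z|=O_t(\Delta)$. If $Z$ is not balanced, put
\[
Y=V(G')\cap\bigl(N[Z]\cup\{y_0\}\bigr).
\]
Then $|Y|=O_t(\Delta^2)$.

For $v\in V(G')$, let $P_v$ follow the root path from $v$ until it first meets $Y$. This path stays in $G'$, because a vertex of $G'$ whose parent is outside $G'$ belongs to $Y$. At most two vertices of $P_v$ lie in $L_{\ell-1}\cup L_\ell$, so
\[
|N[P_v]\cap L_\ell|\le2(\Delta+1).
\]

Therefore the balanced set given by Lemma~\ref{separator} has $O_t(\Delta^3)$ vertices in $L_\ell$. These vertices form a balanced set for $X$ in $G[L_\ell]$, and Lemma~\ref{treewidth} applies.
\qed
\end{pf}

The even layers together induce a graph of treewidth $O_t(\Delta^3)$, and so do the odd layers. By Lemma~\ref{clusters}, we can partition $G$ into four induced subgraphs whose components have $O_t(\Delta^4)$ vertices. By~(\ref{order}), each of the four has a closed conflict-free colouring with $O_t(\log\Delta)$ colours. With disjoint palettes, these colourings form a closed conflict-free colouring of $G$. This completes the proof of Theorem~\ref{upper}.
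\qed

\section{A lower bound via random subtrees and concluding remarks}\label{lower}

It remains to prove the lower bound in the second case of Theorem~\ref{trichotomy}.

\begin{theorem}\label{chordal}
For every $m\ge1$ there is a region intersection graph $G$ over a tree, with at most $80m\cdot16^m$ vertices, such that $\ccf(G)>m/32$.
\end{theorem}

\begin{pf}
The host is the complete $4$-ary rooted tree of depth $m$. It has $\nu<4^{m+1}$ nodes. Split the children of each inner node into a left pair and a right pair.

A \emph{binary subtree at} a node $a$ is obtained by starting with $a$ and, for each inner node already taken, taking one child from each of its two pairs. We call $a$ its \emph{top}. Let $S_a$ be the random binary subtree at $a$ in which all these choices are uniform and independent. For each node $a$ take $5m\nu$ independent copies of $S_a$, and let $G$ be the intersection graph of all these subtrees. It has $5m\nu^2\le80m\cdot16^m$ vertices.

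\smallskip
\emph{Choosing the graph.}
Consider a colouring of $G$ with $k\le m$ colours. For a colour $c$ and a node $a$, let $n_c(a)$ be the number of vertices of colour $c$ with top $a$. Let $N_c(a)$ be the number of vertices of colour $c$ which contain $a$.

Two subtrees meet exactly when one contains the top of the other. So for a vertex $S$ with top $a$, the number of occurrences of $c$ in its closed neighbourhood is
\begin{equation}\label{count}
N_c(a)+\sum_{b\in S\setminus\{a\}}n_c(b).
\end{equation}
For an arbitrary binary subtree $S$ at $a$, say that $c$ \emph{serves} $S$ if~(\ref{count}) equals $1$.

Which subtrees are served depends only on the numbers $\min\{n_c(b),2\}$ and $\min\{N_c(b),2\}$. There are at most $9^{m\nu}$ patterns of these numbers. Fix a pattern and a node $a$ for which $S_a$ is served by some colour with probability at most $1/2$. The probability that all the sampled copies of $S_a$ are served is then at most $2^{-5m\nu}$. Since $\nu\,9^{m\nu}2^{-5m\nu}<1$, we may fix $G$ so that this happens for no such pattern and node.

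Suppose that this graph has a closed conflict-free colouring with $k\le m$ colours. Let $s_c(a)$ be the probability that $c$ serves a fresh copy of $S_a$. By the choice of $G$,
\begin{equation}\label{half}
\sum_c s_c(a)>\frac12\qquad\text{for every node }a.
\end{equation}

\smallskip
\emph{A potential for one colour.}
Fix $c$. Let $q(a)$ be the probability that $S_a$ contains the top of a vertex of colour $c$. Put $g(a)=1$ if some vertex of colour $c$ contains $a$ and has its top strictly above $a$, and put $g(a)=q(a)$ otherwise. Let
\[
\Phi(a)=q(a)+g(a)\in[0,2].
\]
For an inner node $a$, let $\bar q$, $\bar g$ and $\bar\Phi$ be the averages of these functions over the children of $a$. We show that
\begin{equation}\label{drop}
\Phi(a)-\bar\Phi\ge s_c(a)/8.
\end{equation}

Let $x$ and $y$ be the averages of $q$ over the left and the right pair, so that $\bar q=(x+y)/2$. Put $\rho=x(1-y)+y(1-x)$. This is the probability that exactly one of the two branches of $S_a-a$ contains the top of a vertex of colour $c$. We have
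\[
q(a)\ge x+y-xy=\bar q+\rho/2.
\]

If $N_c(a)=0$, then $g=q$ at $a$ and at its children. Hence $\Phi(a)-\bar\Phi\ge\rho\ge s_c(a)$.

If $N_c(a)\ge1$, then $g(a)=1$, and so
\[
\Phi(a)-\bar\Phi\ge\rho/2+(1-\bar g).
\]
Both terms on the right are non-negative. This settles the case $N_c(a)\ge2$, in which $s_c(a)=0$.

Finally let $N_c(a)=1$, so that $s_c(a)=(1-x)(1-y)$. The one vertex of colour $c$ containing $a$ contains exactly two children of $a$, which gives $\bar g\le1/2+\bar q$. If $\bar q\le1/4$, then $1-\bar g\ge1/4$. Otherwise $\max\{x,y\}>1/4$, and $\rho\ge(1-x)(1-y)/4$. In both cases~(\ref{drop}) follows.

\smallskip
\emph{Summing along a path.}
Let $a_0,\dots,a_m$ be a uniformly random path from the root of the host to a leaf. By~(\ref{drop}), every colour $c$ satisfies
\[
\mathbb E\sum_{i=0}^{m-1}s_c(a_i)\le8\,\mathbb E\bigl(\Phi(a_0)-\Phi(a_m)\bigr)\le16.
\]
Summing over the colours and using~(\ref{half}), we get $m/2<16k$.
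\qed
\end{pf}

The maximum degree of a graph is less than its order. So Theorem~\ref{chordal} gives $f_{\mathcal H}(\Delta)=\Omega(\log\Delta)$ whenever $\mathcal H$ contains all trees. A minor-closed class other than the class of all graphs excludes some $K_t$, and so Theorem~\ref{upper} supplies the matching upper bound. This completes the proof of Theorem~\ref{trichotomy}. As trees are planar, we also obtain the following.

\begin{corollary}
The largest closed conflict-free chromatic number of a string graph is $\Theta(\log n)$ among graphs of order $n$, and $\Theta(\log\Delta)$ among graphs of maximum degree at most $\Delta$. The same holds for chordal graphs.
\end{corollary}

These results determine orders of magnitude only. For line graphs the leading constant is known~\cite{KP}, and it would be interesting to find it for string graphs. For open neighbourhoods, the example in the introduction shows that linear growth in $\chi$ is necessary. We do not know whether the product in~(\ref{openbound}) can be replaced by a sum.

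The main question left open concerns induced minors. Every graph in $\mathcal R_t$ excludes the $1$-subdivision of $K_t$ as an induced minor~\cite{Lee}. Does $\ccf(G)=O(\log\Delta)$ hold for every class which excludes a fixed induced minor, or even all induced subdivisions of a fixed graph? A positive answer to the second question would contain both~(\ref{closedbound}) and the logarithmic bound for $K_{1,r}$-free graphs.

\end{document}
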